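\documentclass[12pt,reqno]{amsart}
\usepackage{times}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\cp}{C_{\varphi}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\bs}{\mathbb{S}}
\newcommand{\bd}{\mathbb{D}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\cm}{\mathcal{CM}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\td}{\widetilde{\Delta}}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\itm}[1]{\par\smallskip\noindent{\rm(#1)}\ }

\begin{document}

\title{BMOA on Complex Balls and Its Compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the holomorphic maps between complex unit balls that induce bounded composition operators on $BMOA$. The answer is given by a maximal function, by a relative entropy, and by a L\"owner type inequality, and it comes with estimates for the norm and the essential norm. We also prove that every Lipschitz holomorphic self-map of the ball acts boundedly, and that no weaker growth condition on the derivative suffices.
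\end{abstract}
\keywords{BMOA, unit ball, composition operators, splitting inequality}
\subjclass[2020]{Primary 47B33, 32A37; Secondary 32A35}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

\subsection{Background}\label{s11}
Let $\bb_k$ be the unit ball of $\bc^k$, let $\bd=\bb_1$, and let $\omega$ be the normalized surface measure on $\bs_k=\partial\bb_k$. Write $\|\cdot\|_p$ for the norms of $L^p(\omega)$ and of the Hardy space $H^p$, and $\sigma_a$ for the involutive automorphism of $\bb_k$ that exchanges $0$ and $a$. The space $BMOA(\bb_k)$ consists of the holomorphic functions $f$ with
$$
\|f\|_*=\sup_{a\in\bb_k}\gamma(f,a)<\infty,\qquad
\gamma(f,a)=\|f\circ\sigma_a-f(a)\|_2,
$$
and is normed by $|f(0)|+\|f\|_*$. Our problem is to decide for which holomorphic maps $\p:\bb_n\to\bb_m$ the operator
$$
\cp:BMOA(\bb_m)\to BMOA(\bb_n),\qquad \cp f=f\circ\p,
$$
is bounded. Since point evaluations are continuous, this amounts to
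$$
[\cp]:=\sup\{\|f\circ\p\|_*:\ \|f\|_*\le1\}<\infty .
$$

For $m=1$ Littlewood's subordination principle settles the matter. For $m\ge2$ the traces of $BMOA(\bb_m)$ on a disk through the origin are the Bloch functions. So the problem contains the \emph{pull-back problem} of Ahern and Rudin \cite{AR}, which asks when a function $\phi:\bb_n\to\bd$ carries the Bloch space of $\bd$ into $BMOA(\bb_n)$. The table records the basic known cases.

\begin{center}
\begin{tabular}{|l|p{7.4cm}|}
\hline
Symbol $\p:\bb_n\to\bb_m$ & Action of $\cp$ on $BMOA$\\ \hline
$m=1$ & Always bounded\\ \hline
$m\ge2$, $\p=(\phi,0,\dots,0)$ & Bounded exactly when $\phi$ has the pull-back property\\ \hline
The same, $\phi$ inner & Unbounded\\ \hline
The same, $\phi$ Lipschitz, $n\ge2$ & Bounded (Ramey--Ullrich \cite{RU})\\ \hline
\end{tabular}
\end{center}

Bloch-to-$BMOA$ compositions were developed further in \cite{CRU,BLT,Do}, and compactness on $BMOA(\bb_n)$ was studied in \cite{LL}. For $H^2$ of the ball, boundedness is described by MacCluer's Carleson condition \cite{Mac} and can fail for polynomial self-maps; see Wogen \cite{Wo}. For $BMOA$ with $m\ge2$ we know of no earlier necessary and sufficient condition on a general symbol, and of no earlier decision as to whether smooth self-maps always act boundedly.

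\subsection{Overview}\label{s12}
We start from the method used by Xiao and Yuan \cite[\S4.1]{XY} for the analytic Campanato spaces of the disk, which builds on Smith \cite{Sm} and Laitila \cite{La}. One passes to the normalized symbols
$$
\p_a=\sigma_{\p(a)}\circ\p\circ\sigma_a
$$
and separates the function from the symbol by the splitting inequality
\begin{equation}\label{split}
\|f\circ\psi\|_2\lesssim\|f\|_2\|\psi\|_2\qquad\text{when }f(0)=\psi(0)=0.
\end{equation}
This inequality is false for $m\ge2$, but it has an exact substitute on $BMOA$.

To state it, identify a bounded holomorphic map with its boundary values, and for $\zeta\in\bs_k$, $\delta>0$ and a positive measure $\mu$ on $\overline{\bb}_k$ put
$$
\begin{cases}
\rho(z,w)=|1-\ip zw|;\\
S(\zeta,\delta)=\{w\in\overline{\bb}_k:\rho(w,\zeta)<\delta\},\quad Q(\zeta,\delta)=S(\zeta,\delta)\cap\bs_k;\\
M\mu(\zeta)=\sup_{\delta>0}\mu(S(\zeta,\delta))/\omega(Q(\zeta,\delta)).
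\end{cases}
$$
For $w\in\bb_k$ let $\omega_w$ be the measure on $\bs_k$ with density $P(w,\zeta)=(1-|w|^2)^k\rho(w,\zeta)^{-2k}$, and for $w\in\bs_k$ let $\omega_w$ be the unit mass at $w$. Holomorphic maps $\psi,\p:\bb_n\to\bb_m$ generate measures on $\overline{\bb}_m$ and $\bs_m$ respectively:
$$
\mu_\psi(E)=\int_{\{\xi\in\bs_n:\,\psi(\xi)\in E\}}|\psi|^2\rd\omega,\qquad
\Lambda^\p_a(E)=\int_{\bs_n}\omega_{\p(\xi)}(E)\rd\omega_a(\xi).
$$
For probability measures, $\ent(\Lambda\,|\,\lambda)$ equals $\int h\log h\rd\lambda$ if $\Lambda=h\lambda$, and equals $\infty$ if $\Lambda$ is not absolutely continuous with respect to $\lambda$.

\begin{thm}\label{main}
Let $m,n\ge1$ and let $\p,\psi:\bb_n\to\bb_m$ be holomorphic, with $\psi(0)=0$.

\itm{i} The least constant $K(\psi)\in[0,\infty]$ in
$$
\|f\circ\psi-f(0)\|_2^2\le K(\psi)\|f\|_*^2\quad\forall\quad f\in BMOA(\bb_m)
$$
satisfies $K(\psi)\approx\|M\mu_\psi\|_1$.

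\itm{ii} $\cp:BMOA(\bb_m)\to BMOA(\bb_n)$ is bounded if and only if
$$
\sup_{a\in\bb_n}\|M\mu_{\p_a}\|_1<\infty
$$
if and only if
$$
\sup_{a\in\bb_n}\ent(\Lambda_a^\p\,|\,\omega_{\p(a)})<\infty
$$
if and only if there are $C,\theta>0$ such that
\begin{equation}\label{low}
\Lambda_a^\p(E)\le C\,\omega_{\p(a)}(E)^\theta\quad\text{for all }a\in\bb_n\text{ and all Borel }E\subseteq\bs_m.
\end{equation}

\itm{iii} If $\cp$ is bounded, then its essential norm obeys
$$
\|\cp\|_e^2\approx\limsup_{|\p(a)|\to1}\|M\mu_{\p_a}\|_1 ,
$$
and $\cp$ is compact if and only if it is weakly compact if and only if $\|\p_a\|_2\to0$ as $|\p(a)|\to1$.

\itm{iv} If $m\le n$ and $\p$ is Lipschitz, then $\cp$ is bounded. This fails for every pair $m>n$. For $m\ge2$ it also fails if the Lipschitz condition is replaced by $\|\p'(z)\|\le\Xi(|z|)$, where $\Xi:[0,1)\to[1,\infty)$ is any function tending to $\infty$ at $1$.
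\end{thm}

For self-maps of $\bb_n$, $n\ge2$, the Hardy and $BMOA$ theories thus compare as follows.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Space & Criterion for boundedness & Lipschitz symbols\\ \hline
$H^2$ & $\|M\mu_{\p_0}\|_\infty<\infty$ & May be unbounded\\ \hline
$BMOA$ & $\sup_a\|M\mu_{\p_a}\|_1<\infty$ & Always bounded\\ \hline
\end{tabular}
\end{center}

\medskip
\noindent\emph{Notation.} Part (i) is proved in \S\ref{s2}, parts (ii) and (iii) in \S\ref{s3}, and part (iv) in \S\ref{s4}. The constants hidden in $\lesssim$, $\gtrsim$ and $\approx$ depend only on the dimensions, and in \S\ref{s41} also on a Lipschitz constant. A limit as $|\p(a)|\to1$ is read as $0$ when $\sup|\p|<1$, and so is a supremum over the empty set.

\section{Splitting inequalities on the ball}\label{s2}

\subsection{Invariant gradients and Carleson measures}\label{s21}
We use the following facts about $\bb_k$ from \cite[Chapters 1--5 and 8]{Ru}. The function $\sqrt\rho$ satisfies the triangle inequality on $\overline{\bb}_k$. With $V$ the volume measure,
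$$
\omega(Q(\zeta,\delta))\approx\min\{\delta,1\}^k,\qquad V(S(\zeta,\delta))\lesssim\delta^{k+1}.
$$
Hence Vitali's covering lemma, the weak type $(1,1)$ of $M$ and Lebesgue's differentiation theorem are available. Moreover,
\begin{gather}
\rho(w,(1-\delta)\zeta)\le\delta+\rho(w,\zeta)\le3\rho(w,(1-\delta)\zeta)\qquad(0\le\delta\le1),\label{rho}\\
1-\ip{\sigma_a(z)}{\sigma_a(w)}=\frac{(1-|a|^2)(1-\ip zw)}{(1-\ip za)(1-\ip aw)},\label{mob}\\
\int_{\bs_k}\frac{\rd\omega(\zeta)}{\rho(z,\zeta)^{k+2}}\lesssim\frac1{(1-|z|)^2},\qquad
\int_{\bb_k}\frac{\rd V(w)}{\rho(z,w)^{k+2}}\lesssim\frac1{1-|z|}.\label{fr}
\end{gather}
An automorphism $\sigma$ carries $\omega_w$ to $\omega_{\sigma(w)}$ and preserves $\mathrm d\tau=(1-|z|^2)^{-k-1}\mathrm dV$. The sets $D(a,r)=\sigma_a(r\bb_k)$ are ellipsoids, and $b\in D(a,r)$ is equivalent to $a\in D(b,r)$. By the Schwarz--Pick lemma, holomorphic maps increase neither $|\sigma_z(w)|$ nor the length
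$$
|v|_z=|\sigma_z'(z)v|=\left(\frac{|v|^2}{1-|z|^2}+\frac{|\ip vz|^2}{(1-|z|^2)^2}\right)^{1/2}.
$$
With $\nabla=(\partial_1,\dots,\partial_k)$, put
$$
\tn u(z)=\nabla(u\circ\sigma_z)(0),\qquad \td u(z)=\sum_j\partial_j\bar\partial_j(u\circ\sigma_z)(0).
$$
Both $|\tn u|$ and $\td u$ are M\"obius invariant, and $|f'(z)v|\le|\tn f(z)|\,|v|_z$ for holomorphic $f$. A measure $\nu$ on $\bb_k$ is a Carleson measure if $\|\nu\|_{\cm}=\sup M\nu<\infty$.

The next lemma collects known results; see \cite[Chapter 5]{Zh} and \cite{CRW} for (i) and (ii), and \cite{Sto} for the Green formula behind (iii).

\begin{lem}\label{known}
\itm{i} The seminorm $\|\cdot\|_*$ is M\"obius invariant. If $f$ is holomorphic in $\bb_k$ and $\mathrm d\nu_f=|\tn f|^2(1-|z|^2)^{-1}\mathrm dV$, then
$$
\|f\|_*^2\approx\|\nu_f\|_{\cm}\approx\big\||\nabla f|^2(1-|z|^2)\rd V\big\|_{\cm}
$$
and $\sup|\tn f|+\|f-f(0)\|_4\lesssim\|f\|_*$.

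\itm{ii} The closure $VMOA$ of the polynomials in $BMOA$ has dual $H^1$. In particular, a bounded sequence in $VMOA$ that tends to $0$ locally uniformly is weakly null.

\itm{iii} If $u\in C^2(\bb_k)$ is real and $\td u\ge0$, then
$$
0\le\int_{\bb_k}(1-|z|^2)^k\,\td u\rd\tau\lesssim\lim_{r\to1}\int_{\bs_k}u(r\xi)\rd\omega(\xi)-u(0).
$$
\end{lem}

Apply (iii) to $u\circ\sigma_a$ with $a=(1-\delta)\zeta$, $0<\delta\le1$, and note that $1-|\sigma_a(z)|^2\gtrsim(1-|z|^2)/\delta$ on $S(\zeta,\delta)$. This gives
\begin{equation}\label{green}
\td u\ge0\ \Longrightarrow\ \big\|(1-|z|^2)^{-1}\td u\rd V\big\|_{\cm}\lesssim\sup|u|.
\end{equation}

We also fix a system of nets. For each $j\ge1$ choose a maximal subset of $\bs_k$ whose distinct points satisfy $\rho\ge2^{-j}$. Label the resulting pairs of point and scale as $(\zeta_\alpha,\delta_\alpha)$, where $\delta_\alpha=2^{-j}$, and put
$$
Q_\alpha=Q(\zeta_\alpha,\delta_\alpha),\qquad b_\alpha=(1-\delta_\alpha)\zeta_\alpha.
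$$
The $Q_\alpha$ of a given scale cover $\bs_k$, and their dilates by any fixed factor have bounded overlap.

\subsection{Estimates via maximal functions}\label{s22}
In the disk, \eqref{split} comes from the Littlewood--Paley formula and a bound for the Nevanlinna counting function. We use the same formula on slices. If $F$ is a scalar or vector valued holomorphic function on $\bb_m$ and $\psi(0)=0$, then
\begin{equation}\label{lp}
\|F\circ\psi-F(0)\|_2^2=2\int_{\bs_n}\!\int_{\bd}\big|F'(\psi(\lambda\xi))\psi'(\lambda\xi)\xi\big|^2\log\frac1{|\lambda|}\rd A(\lambda)\rd\omega(\xi),
\end{equation}
where $A$ is normalized area measure and both sides may be infinite. The counting function bound is replaced by a comparison of $f'$ with the derivatives of explicit maps.

\begin{lem}\label{frame}
For $b\in\bb_m$ define $G_b:\overline{\bb}_m\to\bc^m$ by
$$
G_b(w)=\begin{cases}
w,&|b|<1/2;\\
\ip wb\Big(\dfrac{1-|b|^2}{1-\ip wb}\Big)^m\sigma_b(w),&|b|\ge1/2.
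\end{cases}
$$
Then $|G_b(w)|\lesssim|w|(1-|b|^2)^m\rho(w,b)^{-m}$, and every holomorphic $f$ on $\bb_m$ satisfies
$$
|f'(w)v|^2\lesssim\int_{\bb_m}|\tn f(b)|^2|G_b'(w)v|^2\rd\tau(b)\quad\forall\quad w\in\bb_m,\ v\in\bc^m.
$$
\end{lem}

\begin{proof}
The size estimate is immediate. For $|b|\ge1/2$, \eqref{mob} gives
$$
G_b(\sigma_b(u))=(|b|^2-\ip ub)(1-\ip ub)^{m-1}u.
$$
These polynomial maps have bounded degree and bounded coefficients, and their derivative at $0$ is $|b|^2$ times the identity. So there is $r=r(m)\in(0,1/4)$ such that $|(G_b\circ\sigma_b)'(u)v|\ge|v|/8$ for $|u|<r$. By the invariance of $|v|_w$,
$$
|G_b'(w)v|\gtrsim|v|_w\qquad\text{for } w\in D(b,r).
$$
The same holds for $|b|<1/2$, since then $|w|\le3/4$. Finally,
$$
|\tn f(w)|^2\lesssim\int_{D(w,r)}|\tn f|^2\rd\tau .
$$
Indeed, invariance reduces this to $w=0$, where it follows from the subharmonicity of $|\nabla f|^2$. Combine the last two estimates with $|f'(w)v|\le|\tn f(w)||v|_w$.
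\end{proof}

We can now prove Theorem \ref{main} (i), with a supplement needed in \S\ref{s32}. The lower bound uses random signs as in Luecking \cite{Lu} and kernel sums as in Rochberg--Semmes \cite{RS}. A related one-variable argument gives the trace theorem of Hu and Zhou \cite{HZ} for $\mathcal Q_p$.

\begin{thm}\label{tsplit}
If $\psi:\bb_n\to\bb_m$ is holomorphic and $\psi(0)=0$, then $K(\psi)\approx\|M\mu_\psi\|_1$. This remains true if $K(\psi)$ is computed only from functions holomorphic near $\overline{\bb}_m$.
\end{thm}

\begin{proof}
Write $\mu=\mu_\psi$.

\emph{The upper bound.} Put
$$
\widehat\mu(b)=\int\frac{(1-|b|^2)^m}{\rho(w,b)^{2m}}\rd\mu(w).
$$
Insert Lemma \ref{frame} in \eqref{lp}, change the order of integration, and use \eqref{lp} again for $G_b$. Since $G_b(0)=0$,
\begin{equation}\label{up}
\|f\circ\psi-f(0)\|_2^2\lesssim\int_{\bb_m}|\tn f(b)|^2\|G_b\circ\psi\|_2^2\rd\tau(b)\lesssim\int_{\bb_m}\widehat\mu\rd\nu_f.
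\end{equation}
If $b=(1-\delta)\zeta$ and $\zeta'\in Q(\zeta,2\delta)$, then $\rho(w,b)\approx\delta+\rho(w,\zeta')$ by \eqref{rho}. Hence
$$
\widehat\mu(b)\lesssim\sum_{j\ge0}\delta^m(2^j\delta)^{-2m}\mu(S(\zeta',2^j\delta))\lesssim M\mu(\zeta').
$$
So for some $c>0$ and every $t>0$, the set $\{\widehat\mu>t\}$ is covered by boxes $S(\zeta,2\delta)$ whose bases $Q(\zeta,2\delta)$ lie in $\{M\mu>ct\}$. Vitali's lemma selects disjoint bases such that fixed dilates of their boxes still cover $\{\widehat\mu>t\}$. Thus
$$
\nu_f\{\widehat\mu>t\}\lesssim\|\nu_f\|_{\cm}\,\omega\{M\mu>ct\}.
$$
Integrating in $t$ and using \eqref{up} and Lemma \ref{known} (i), we get $K(\psi)\lesssim\|M\mu\|_1$.

\emph{The lower bound.} With the nets of $\bs_m$, set
$$
h_\alpha(w)=\frac{\delta_\alpha^{m+1}}{\rho(w,b_\alpha)^{m+2}},\qquad
t_\alpha=\frac{\mu(S(\zeta_\alpha,5\delta_\alpha))}{\delta_\alpha^m}.
$$
By \eqref{rho} and \eqref{fr}, the sum of the $h_\alpha(w)$ of scale $\delta$ is at most a constant times
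$$
\delta\int_{\bs_m}\frac{\rd\omega(\zeta)}{\rho((1-\delta)w,\zeta)^{m+2}}\lesssim\frac{\delta}{(\delta+1-|w|)^2}.
$$
Summing over the scales gives
\begin{equation}\label{sum}
\sum_\alpha h_\alpha(w)\lesssim(1-|w|)^{-1}.
\end{equation}
If $\zeta\in Q_\alpha$ and $\delta\le\delta_\alpha$, then $S(\zeta,\delta)\subseteq S(\zeta_\alpha,5\delta_\alpha)$, and the latter box is all of $\overline{\bb}_m$ when $\delta_\alpha=1/2$. Therefore
\begin{equation}\label{disc}
M\mu\lesssim\sup_\alpha t_\alpha\chi_{Q_\alpha}.
\end{equation}

Let $\mathcal F$ be a finite set of indices. Choose disjoint Borel sets $E_\alpha\subseteq Q_\alpha$ with
$$
\max_{\alpha\in\mathcal F}t_\alpha\chi_{Q_\alpha}=\sum_{\alpha\in\mathcal F}t_\alpha\chi_{E_\alpha},
$$
and put $c_\alpha=(\delta_\alpha^{-m}\omega(E_\alpha))^{1/2}\lesssim1$. For signs $\e=(\e_\alpha)$ and $1\le i\le m$ define
$$
f_{i,\e}(w)=w_i\sum_{\alpha\in\mathcal F}\e_\alpha c_\alpha\Big(\frac{\delta_\alpha}{1-\ip w{b_\alpha}}\Big)^{m+1}.
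$$
We claim that $\|f_{i,\e}\|_*\lesssim1$. Since $|\nabla f_{i,\e}|\lesssim\sum c_\alpha h_\alpha$, the Cauchy--Schwarz inequality and \eqref{sum} give
$$
(1-|w|^2)|\nabla f_{i,\e}(w)|^2\lesssim\sum_{\alpha\in\mathcal F}c_\alpha^2h_\alpha(w).
$$
We integrate the right side over a box $S(\zeta,\delta)$, in two parts.

If $b_\alpha\in S(\zeta,4\delta)$, then $E_\alpha\subseteq Q(\zeta,C\delta)$, and $\int c_\alpha^2h_\alpha\rd V\lesssim\omega(E_\alpha)$ by \eqref{fr}. These indices contribute $O(\omega(Q(\zeta,\delta)))$.

If $b_\alpha\notin S(\zeta,4\delta)$, then $\delta\le1/2$ and $h_\alpha\lesssim h_\alpha((1-\delta)\zeta)$ on $S(\zeta,\delta)$. By \eqref{sum}, these indices contribute $O(\delta^{-1}V(S(\zeta,\delta)))=O(\delta^m)$. Lemma \ref{known} (i) now proves the claim.

Averaging over the signs, we obtain
\begin{align*}
K(\psi)&\gtrsim\sum_{i=1}^m\mathbb E\|f_{i,\e}\circ\psi\|_2^2
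=\sum_{\alpha\in\mathcal F}c_\alpha^2\int\Big(\frac{\delta_\alpha}{\rho(w,b_\alpha)}\Big)^{2m+2}\rd\mu(w)\\
&\gtrsim\sum_{\alpha\in\mathcal F}t_\alpha\,\omega(E_\alpha)=\int_{\bs_m}\max_{\alpha\in\mathcal F}t_\alpha\chi_{Q_\alpha}\rd\omega.
\end{align*}
Let $\mathcal F$ exhaust the indices and use \eqref{disc}. Each $f_{i,\e}$ is holomorphic near $\overline{\bb}_m$, so the supplement follows too.
\end{proof}

\section{Compositions with arbitrary symbols}\label{s3}

\subsection{Bounded actions}\label{s31}
We first convert the maximal function into an entropy. The second comparison below is Stein's $L\log L$ theorem \cite{St}, whose proof we recall in the present setting.

\begin{lem}\label{lent}
Let $\lambda$ be a probability measure on $\overline{\bb}_m$ and $\Lambda=\int\omega_w\rd\lambda(w)$. Then
$$
\|M\lambda\|_1\approx\|M\Lambda\|_1\approx1+\ent(\Lambda\,|\,\omega).
$$
\end{lem}

\begin{proof}
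Let $w=(1-s)\xi\in S(\zeta,\delta)$ with $\xi\in\bs_m$ and $0<s\le1$. Then $Q(\xi,s)\subseteq Q(\zeta,6\delta)$ by \eqref{rho}, and $\omega_w(Q(\xi,s))\gtrsim1$. So $\omega_w(Q(\zeta,6\delta))\gtrsim1$, which is also true for $s=0$. This proves $M\lambda\lesssim M\Lambda$.

If $w\in\bb_m\setminus S(\zeta,4\delta)$, then $P(w,\cdot)\lesssim P(w,\zeta)$ on $Q(\zeta,\delta)$. Hence
$$
M\Lambda(\zeta)\lesssim M\lambda(\zeta)+\int_{\bb_m}P(w,\zeta)\rd\lambda(w).
$$
The last term has integral at most $1\le\|M\lambda\|_1$, and the first comparison follows.

If $\Lambda=h\omega$, the weak type inequality gives $\omega\{M\Lambda>2t\}\lesssim t^{-1}\int_{\{h>t\}}h\rd\omega$. Integration over $t>1$ yields
$$
\|M\Lambda\|_1\lesssim1+\int h\log^+h\rd\omega\le2+\ent(\Lambda\,|\,\omega).
$$
Conversely, let $\|M\Lambda\|_1<\infty$. There is $t_0=t_0(m)\ge1$ such that the open set $\Omega_t=\{M\Lambda>t\}$ is not all of $\bs_m$ when $t\ge t_0$. Around each point of $\Omega_t$ take the largest ball $Q$ contained in $\Omega_t$, and apply Vitali's lemma. A fixed dilate of such a ball lies in a ball of comparable measure centered outside $\Omega_t$. Hence $\Lambda(\Omega_t)\lesssim t\,\omega(\Omega_t)$, and so
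$$
\int\log^+(M\Lambda/t_0)\rd\Lambda=\int_{t_0}^\infty\Lambda(\Omega_t)\frac{\rd t}t\lesssim\|M\Lambda\|_1.
$$
In particular $M\Lambda$ is finite $\Lambda$-a.e. By Vitali's lemma again, an $\omega$-null subset of $\{M\Lambda\le t\}$ is $\Lambda$-null. Thus $\Lambda=h\omega$, with $h\le M\Lambda$ a.e., and the last display bounds the entropy.
\end{proof}

We also need two classical facts about real functions on $\bs_k$. Write
$$
Pg(w)=\int g\rd\omega_w\quad(w\in\overline{\bb}_k),\qquad
\|g\|_{BMO}=\sup_{w\in\bb_k}\int|g-Pg(w)|\rd\omega_w.
$$
This M\"obius invariant seminorm is equivalent to the mean oscillation seminorm over the balls $Q(\zeta,\delta)$, by the usual decomposition into annuli (cf. \cite[\S2.1]{XY}, \cite[Chapter 5]{Zh}). The theorems of John--Nirenberg and Coifman--Rochberg \cite{CR}, in their standard forms for spaces of homogeneous type (cf. \cite{CW}), therefore read
\begin{equation}\label{jn}
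\|g\|_{BMO}\le1\ \Longrightarrow\ \int e^{c_k|g-Pg(w)|}\rd\omega_w\le2,
\end{equation}
with $c_k>0$, and
\begin{equation}\label{cr}
\|\log M(\chi_E\omega)\|_{BMO}\lesssim1\qquad\text{when }\omega(E)>0.
\end{equation}

The following result contains Theorem \ref{main} (ii). Condition \eqref{low} is a holomorphic counterpart of the $A_\infty$ conditions of Jones \cite{J1} and Gotoh \cite{Go} for changes of variable in real $BMO$.

\begin{thm}\label{tbdd}
Let $\p:\bb_n\to\bb_m$ be holomorphic and $N=\sup_a\ent(\Lambda_a^\p\,|\,\omega_{\p(a)})$. Then
$$
[\cp]^2\approx\sup_{a\in\bb_n}\|M\mu_{\p_a}\|_1,\qquad 1+[\cp]^2\approx1+N,
$$
and $N<\infty$ is equivalent to \eqref{low}.
\end{thm}

\begin{proof}
We have $f\circ\p\circ\sigma_a=(f\circ\sigma_{\p(a)})\circ\p_a$. By M\"obius invariance,
\begin{equation}\label{loc}
\sup_{\|f\|_*\le1}\gamma(f\circ\p,a)^2=K(\p_a),
\end{equation}
so the first estimate follows from Theorem \ref{tsplit}.

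For automorphisms $\sigma$ of $\bb_m$ and $\tilde\sigma$ of $\bb_n$, the measure $\Lambda_z^{\sigma\circ\p\circ\tilde\sigma}$ is the image of $\Lambda^\p_{\tilde\sigma(z)}$ under $\sigma$. In particular, $\sigma_{\p(a)}$ carries the pair $(\Lambda_a^\p,\omega_{\p(a)})$ to $(\Lambda_0^{\p_a},\omega)$, and all the maps $\p_a$ have the same $N$ as $\p$. Let $\lambda$ be the image of $\omega$ under $\p_a$. Then $\mu_{\p_a}\le\lambda$, while $\lambda\le4\mu_{\p_a}$ on $\{|w|\ge1/2\}$. The remaining part of $\lambda$ has a uniformly bounded maximal function. Lemma \ref{lent} gives
$$
1+\|M\mu_{\p_a}\|_1\approx\|M\lambda\|_1\approx1+\ent(\Lambda_a^\p\,|\,\omega_{\p(a)}),
$$
and hence the second estimate.

Assume \eqref{low}. Then $\Lambda_a^\p=h\omega_{\p(a)}$, and $\Lambda_a^\p\{h>t\}\le Ct^{-\theta}$ by Chebyshev's inequality. So $\int\log^+h\rd\Lambda_a^\p\le C/\theta$, and $N<\infty$.

Assume $N<\infty$. By the invariance just noted, it suffices to prove \eqref{low} for $a=0$ and $\p(0)=0$, with constants depending only on $N,m,n$. Since $\Lambda_0^\p\ll\omega$, we may suppose $\omega(E)>0$. The bounded Borel function $g=\log M(\chi_E\omega)$ vanishes a.e. on $E$. Jensen's inequality and the weak type of $M$ give
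$$
Pg(0)\le2\log\int M(\chi_E\omega)^{1/2}\rd\omega\le\log\omega(E)+C.
$$
By \eqref{jn} and \eqref{cr} there is $c=c(m)>0$ with
\begin{equation}\label{exp}
\int e^{c|g-Pg(w)|}\rd\omega_w\le2\quad\forall\quad w\in\overline{\bb}_m,
\end{equation}
the case $|w|=1$ being trivial. Define $G(\xi)=Pg(\p(\xi))$ on $\bs_n$. Using \eqref{exp} and the inequality $xy\le x\log x+e^y$, we get for every $z\in\bb_n$
$$
\int|G-Pg(\p(z))|\rd\omega_z\le\int|g-Pg(\p(z))|\rd\Lambda_z^\p\le\frac{N+2}c.
$$
Thus $\|G\|_{BMO}\le2(N+2)/c$ and $PG(0)\le Pg(0)+(N+2)/c$. Take $\theta=c\min\{1,c_n\}/(2N+4)$. Then \eqref{exp}, and \eqref{jn} on $\bs_n$, yield
$$
\Lambda_0^\p(E)\le\int e^{\theta g}\rd\Lambda_0^\p\le2\int_{\bs_n}e^{\theta G}\rd\omega\le4e^{\theta PG(0)}\lesssim\omega(E)^\theta. \qedhere
$$
\end{proof}

\begin{rem}\label{rsing}
\itm{i} For $m=1$, harmonic functions compose with $\p$ to pluriharmonic ones, so $\Lambda_a^\p=\omega_{\p(a)}$ and $N=0$. This identity is a form of L\"owner's lemma.

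\itm{ii} If $m>n$ and $\p(z)=(z,0)$, or if $m\ge2$ and $\p=(I,0,\dots,0)$ with $I$ inner and nonconstant, then $\Lambda_0^\p$ is carried by an $\omega$-null set. Hence $\cp$ is unbounded.
\end{rem}

\subsection{Compact actions}\label{s32}
For $m=n=1$, the compactness criteria in Theorem \ref{main} (iii) are due to Laitila, Nieminen, Saksman and Tylli \cite{LNST}, and the essential norm was estimated in \cite{GLL}. A key point of \cite{LNST} is that only the points with $|\p(a)|$ near $1$ matter. We obtain this from a maximum principle.

\begin{lem}\label{lmax}
If $\cp$ is bounded, $g\in BMOA(\bb_m)$ and $0<r<1$, then
$$
\|g\circ\p\|_*^2\le\|g\|_*^2\sup_{|\p(a)|\ge r}K(\p_a)+\max_{|w|\le r}|g(w)|^2.
$$
\end{lem}

\begin{proof}
Let $\kappa$ exceed the right side. Put $F=g\circ\p$ and
$$
U(a)=\int|F|^2\rd\omega_a=|F(a)|^2+\gamma(F,a)^2.
$$
By \eqref{loc}, $\gamma(F,a)^2<\kappa$ when $|\p(a)|\ge r$, and $U<\kappa$ on $\{|\p|=r\}$. It remains to show that $U\le\kappa$ on $\{|\p|<r\}$.

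Choose a smooth convex function $\Phi$ with $\Phi(x)=0$ for $x\le\kappa$ and $0<\Phi(x)\le x$ for $x>\kappa$. The function $u=\Phi(U)\chi_{\{|\p|<r\}}$ vanishes near $\{|\p|=r\}$, so it is smooth. Also $\td u\ge0$, because $\td U=0$.

For a.e. $\xi$ we have $U(t\xi)-|F(t\xi)|^2\to0$ as $t\to1$. On $\{|\p|<r\}$ we have $|F|^2\le\max_{|w|\le r}|g|^2<\kappa$. Hence $u(t\xi)\to0$ a.e. Moreover $0\le u\le U$, and $U(t\,\cdot)$ converges in $L^1(\omega)$. Lemma \ref{known} (iii) now gives $u(0)=0$. The same argument for $\p\circ\sigma_a$ gives $u(a)=0$.
\end{proof}

In view of Theorem \ref{tsplit}, the next result is Theorem \ref{main} (iii).

\begin{thm}\label{tcpt}
Let $\cp$ be bounded and $\ell=\limsup_{|\p(a)|\to1}K(\p_a)$.

\itm{i} $\|\cp\|_e^2\approx\ell$.

\itm{ii} Compactness of $\cp$, weak compactness of $\cp$, and the condition $\lim_{|\p(a)|\to1}\|\p_a\|_2=0$ are equivalent.
\end{thm}

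\begin{proof}
(i) For $0<t<1$ the operator $\Pi_tf(w)=f(tw)$ is compact on $BMOA(\bb_m)$ by Montel's theorem. Also $\|\Pi_tf\|_*\le\|f\|_*$, since $\Pi_tf$ is an average of the rotations $f(e^{is}w)$. As $t\to1$, $f-\Pi_tf\to0$ uniformly on compact sets and uniformly over $\|f\|_*\le1$. Apply Lemma \ref{lmax} to $f-\Pi_tf$, let $t\to1$, and then let $r\to1$. This gives $\|\cp\|_e\le2\sqrt\ell$.

For the converse let $\ell>0$, and choose $a_j$ with $d_j=1-|\p(a_j)|^2\to0$ and $K(\p_{a_j})>\ell/2$. Composing the test functions of Theorem \ref{tsplit} with $\sigma_{\p(a_j)}$, we obtain $f_j$ holomorphic near $\overline{\bb}_m$ with
$$
\|f_j\|_*\le1,\qquad\gamma(f_j\circ\p,a_j)^2\gtrsim\ell.
$$
The Lipschitz constant of $\Pi_tf_j$ is $O((1-t)^{-1})$, and $\int|\p-\p(a_j)|^2\rd\omega_{a_j}\le d_j$. With $t_j=1-d_j^{1/4}$ we therefore have $\gamma((\Pi_{t_j}f_j)\circ\p,a_j)\lesssim d_j^{1/4}$. The functions $g_j=f_j-\Pi_{t_j}f_j$ have norm at most $2$, are weakly null by Lemma \ref{known} (ii), and satisfy $\liminf\|g_j\circ\p\|_*^2\gtrsim\ell$. A compact operator sends $(g_j)$ to a norm null sequence, so $\|\cp\|_e^2\gtrsim\ell$.

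(ii) Let $f(0)=0$ and $\|f\|_*\le1$. Then $|f(w)|\lesssim|w|$ for $|w|\le1/2$, and $\|f\circ\p_a\|_4\lesssim[\cp]$. Since $\omega\{|\p_a|\ge1/2\}\le4\|\p_a\|_2^2$, the Cauchy--Schwarz inequality gives
$$
K(\p_a)\lesssim\|\p_a\|_2^2+[\cp]^2\|\p_a\|_2.
$$
So the limit condition implies $\ell=0$, hence compactness, hence weak compactness.

For the remaining implication we follow \cite{LNST}, where the idea is credited to Le\u{\i}bov. If the limit condition fails, there are a coordinate $i$, a number $c>0$ and points $a_j$ such that $\|(\p_{a_j})_i\|_2\ge c$ and the points $b_j=\p(a_j)$ satisfy $1-|b_{j+1}|\le(1-|b_j|)/2$. The functions $f_j=(\sigma_{b_j}-b_j)_i$ vanish at $0$, and
$$
\gamma(f_j,w)^2\le1-|\sigma_{b_j}(w)|^2\lesssim\min\Big\{\frac{1-|b_j|}{1-|w|},\frac{1-|w|}{1-|b_j|}\Big\}.
$$
Thus $\sup_w\sum_j\gamma(f_j,w)<\infty$, and $(x_j)\mapsto\sum x_jf_j$ is bounded from $c_0$ to $BMOA(\bb_m)$. Weakly compact operators on $c_0$ are compact, by the Schur property of $\ell^1$. So weak compactness of $\cp$ would force $\|f_j\circ\p\|_*\to0$, whereas $\gamma(f_j\circ\p,a_j)\ge c$.
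\end{proof}

\section{Compositions with Lipschitz symbols}\label{s4}

\subsection{Automatic boundedness}\label{s41}
In this subsection $m\le n$ and $\p:\bb_n\to\bb_m$ is holomorphic and Lipschitz. After composing with $\sigma_{\p(0)}$ we may assume that $\p(0)=0$ and $\|\p'\|\le L$, where $L\ge1$. Fix a smooth function $\beta:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,2^{-n-1}]$ and $0$ on $[2^{-n},\infty)$, and set
$$
\begin{cases}
q(z)=(1-|z|^2)/(1-|\p(z)|^2);\\
J=\det\p'\ \text{ if }m=n,\qquad J=0\ \text{ if }m<n;\\
W=\beta(|J|^2)^2q^{1/16};\\
\Theta=W+\sum_{i,j}|\tn(\p')_{ij}|^2.
\end{cases}
$$
Here $(\p')_{ij}$ are the entries of the Jacobian matrix. We have $|J|\le L^n$, and $q\le1$ by Schwarz's lemma.

\begin{lem}\label{llip}
\itm{i} For holomorphic $f$ on $\bb_m$, one has $|\tn(f\circ\p)(z)|^2\lesssim q(z)|\tn f(\p(z))|^2$.

\itm{ii} $(1-|z|^2)^{-1}\Theta\rd V$ is a Carleson measure.
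\end{lem}

\begin{proof}
(i) Fix $z$ and a vector $v$ with $|v|_z\le1$, and write $\delta=1-|z|^2$, $d=1-|\p(z)|^2$. We must show that $|\p'(z)v|^2_{\p(z)}\lesssim\delta/d$.

For $0<t\le1$ the point $z_t=(1-t)z$ satisfies $1-|z_t|^2\ge\max\{\delta,t\}$, so $|v|_{z_t}^2\le\delta/t$. The function $g=\ip{\p}{\p(z)}$ maps $\bb_n$ into $\bd$, and $g(z)=1-d$. Hence $1-|g(z_d)|\le(1+L)d$, and the Schwarz--Pick lemma gives
$$
|g'(z_d)v|\le(1-|g(z_d)|^2)|v|_{z_d}\lesssim\sqrt{\delta d}.
$$
The holomorphic function $H(x)=g'(x)z$ is bounded by $L$, so
$$
\Big|\frac{\mathrm d}{\mathrm dt}g'(z_t)v\Big|=|H'(z_t)v|\le L\sqrt{\delta/t}.
$$
Integrating over $0<t<d$ gives $|g'(z)v|\lesssim\sqrt{\delta d}$. As $|v|^2\le\delta$,
$$
|\p'(z)v|_{\p(z)}^2=\frac{|\p'(z)v|^2}d+\frac{|g'(z)v|^2}{d^2}\lesssim\frac\delta d.
$$

(ii) By \eqref{mob},
\begin{equation}\label{q}
q(\sigma_z(x))=q(z)\,\frac{1-|x|^2}{1-|\p_z(x)|^2}\,\frac{|1-\ip{\p_z(x)}{\p(z)}|^2}{|1-\ip xz|^2}.
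\end{equation}
Let $s_1,\dots,s_m$ be the singular values of $\p_z'(0)$. They are at most $1$. Differentiating the logarithm of \eqref{q} at $x=0$ gives
$$
|\tn\log q|\le2,\qquad\td\log q=\sum_js_j^2-n.
$$
Where $|J|^2\le2^{-n}$ we have $\sum s_j^2\le n-1/2$. This is clear if $m<n$. If $m=n$, it follows from $\prod s_j^2=q^{n+1}|J|^2\le2^{-n}$. So on that set the function $p=q^{1/16}$ satisfies
$$
\td p=p\Big(\frac{\td\log q}{16}+\frac{|\tn\log q|^2}{256}\Big)\le-\frac p{64}.
$$
Everywhere $|\tn p|\le p\le1$. The function $B=\beta(|J|^2)$ vanishes off the set just considered, and $|\tn B|^2+|\td(B^2)|\lesssim|\tn J|^2$. Since $W=B^2p\ge(Bp)^2$, the product rule gives
$$
\td W\le-\frac W{64}+CBp|\tn J|+C|\tn J|^2\le-\frac W{128}+C'|\tn J|^2.
$$
Now $\td|h|^2=|\tn h|^2$ for holomorphic $h$. Hence the bounded function
$$
u=128\big(C'|J|^2-W\big)+\sum_{i,j}|(\p')_{ij}|^2
$$
satisfies $\td u\ge\Theta$, and \eqref{green} applies.
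\end{proof}

We come to the positive part of Theorem \ref{main} (iv). Its case $m=1<n$ is the theorem of Ramey and Ullrich \cite{RU}. For $m=n$ we cut the ball into pieces on which $\p$ is injective, in the spirit of Jones's decomposition of Lipschitz maps \cite{J2}.

\begin{thm}\label{tlip}
If $m\le n$ and $\p:\bb_n\to\bb_m$ is holomorphic and Lipschitz, then $\cp$ is bounded. If $m<n$, then $f\circ\p\in BMOA(\bb_n)$ even for every Bloch function $f$, that is, whenever $\sup|\tn f|<\infty$.
\end{thm}

\begin{proof}
If $m<n$, then $\Theta\ge q^{1/16}\ge q$, and Lemmas \ref{llip} and \ref{known} (i) finish the proof.

Let $m=n$ and $\|f\|_*\le1$. By Lemma \ref{llip} (i) it is enough to bound the Carleson norm of
\begin{equation}\label{nu}
\mathrm d\nu=\frac{|\tn f(\p(z))|^2}{1-|\p(z)|^2}\rd V\lesssim\frac{\mathrm dV}{1-|\p(z)|^2}\le\frac{\mathrm dV}{1-|z|^2}.
\end{equation}
For $\delta=2^{-j}$, $j\ge1$, put
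$$
T(\zeta,\delta)=\{r\xi:\ \xi\in Q(\zeta,\delta),\ 1-\delta\le r<1\}\subseteq S(\zeta,2\delta).
$$
By \eqref{rho}, and since $\nu\{|z|<1/2\}\lesssim1$, it suffices to prove $\nu(T(\zeta,\delta))\lesssim\delta^n$.

\smallskip
\emph{Step 1: the set where $q$ is small.} Let $Y=\{q\ge1/(4L)\}$. If $r_0\xi\notin Y$ and $r_0\le r<1$, then
$$
1-|\p(r\xi)|^2\ge4L(1-r_0^2)-2L(1-r_0)\ge1-r_0.
$$
Letting $r_0$ decrease to its infimum, we see that $(1-|\p(r\xi)|^2)^{-1}$ has integral at most $1$ over $\{r:r\xi\notin Y\}$. By \eqref{nu},
\begin{equation}\label{offY}
\nu(T(\zeta,\delta)\setminus Y)\lesssim\delta^n.
\end{equation}
On the other hand, if $r\xi\in Y$ and $0\le s\le r$, then $1-|\p(s\xi)|^2\le4L(1-r^2)+2L(1-s)$, and so
\begin{equation}\label{anc}
q(s\xi)\ge1/(6L).
\end{equation}

\smallskip
\emph{Step 2: good points.} Fix the constants
$$
\kappa=2^{-(n+2)/2}L^{1-n},\quad\e=\frac\kappa{8L},\quad R=\Big(1-\frac{\e^2}{32}\Big)^{1/2},\quad R'=\frac{1+R}2.
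$$
Call $x\in\bb_n$ \emph{good} if $\int_{D(x,R')}\Theta\rd\tau<\eta$, and \emph{bad} otherwise. The bad points form a relatively closed set. We claim that $\eta=\eta(n,L)>0$ can be chosen so that each good $x$ with $q(x)\ge1/(6L)$ satisfies
\begin{equation}\label{good}
\sup_{D(x,R)}\|\p'-\p'(x)\|\le\e,\qquad|J(x)|^2>2^{-n-2}.
\end{equation}
The first property follows by applying the interior estimate
$$
\sup_{R\bb_n}|h-h(0)|^2\le C_R\int_{R'\bb_n}|\tn h|^2\rd\tau
$$
to the holomorphic functions $h=(\p')_{ij}\circ\sigma_x$. If the second property fails, then Schwarz's lemma and $|J|\le L^n$ give $|J|^2\le2^{-n-1}$ on $D(x,r_1)$ for some $r_1=r_1(n,L)\le1/2$. There $q\gtrsim1$ by \eqref{q}, so $\int_{D(x,r_1)}W\rd\tau\gtrsim1$. For small $\eta$ this makes $x$ bad, and the claim is proved.

Under \eqref{good} the smallest singular value of $\p'(x)$ is at least $\kappa$. Since $D(x,R)$ is convex,
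\begin{equation}\label{bilip}
|\p(x')-\p(x)|\ge(\kappa-\e)|x'-x|\quad\forall\quad x'\in D(x,R).
\end{equation}

\smallskip
\emph{Step 3: injective pieces.} Define
$$
X(\zeta,\delta)=\{r\xi\in T(\zeta,\delta)\cap Y:\ s\xi\text{ is good for all }s\in[1-\delta,r]\}.
$$
We show that $\p$ is injective on this set. Given distinct points $z=r\xi$ and $z'=r'\xi'$ in it, put
$$
t=|z-z'|,\quad s=\min\{\e t,\delta\},\quad x=\min\{r,1-s\}\xi,\quad x'=\min\{r',1-s\}\xi'.
$$
Then $|x-z|,|x'-z'|\le\e t$ and $1-|x|,1-|x'|\ge s$. The point $x$ is good, and $q(x)\ge1/(6L)$ by \eqref{anc}.

If $s=\delta$, then $\rho(x,x')\le8\delta$, because $x,x'\in S(\zeta,2\delta)$. If $s=\e t$, then $\rho(x,x')\le1-|x|^2+|x-x'|\le1-|x|^2+2s/\e$. In both cases $\rho(x,x')\le4\e^{-1}(1-|x|^2)$, and the same holds with $x'$ on the right. So \eqref{mob} gives $1-|\sigma_x(x')|^2\ge\e^2/16$, whence $x'\in D(x,R)$. By \eqref{bilip},
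$$
|\p(z)-\p(z')|\ge\big((\kappa-\e)(1-2\e)-2L\e\big)t>0.
$$

\smallskip
\emph{Step 4: the measure of a piece.} We claim that
\begin{equation}\label{piece}
\nu(X(\zeta,\delta))\lesssim\delta^n.
\end{equation}
By \eqref{nu}, the part where $1-|\p|^2\ge\delta$ has measure $O(\delta^{-1}V(T(\zeta,\delta)))=O(\delta^n)$. Let $X_0$ be the rest. For $z=r\xi$ and $z'=r'\xi'$ in $X_0$ put $y=(1-\delta)\xi$ and $y'=(1-\delta)\xi'$. Then $|\p(y)-\p(z)|\le L\delta$, so $1-|\p(y)|^2\lesssim\delta$, and likewise for $y'$. Since $1-|\sigma_y(y')|^2\ge1/64$, the Schwarz--Pick lemma gives
$$
\rho(\p(y),\p(y'))^2\le64(1-|\p(y)|^2)(1-|\p(y')|^2)\lesssim\delta^2.
$$
Hence $\rho(\p(z),\p(z'))\lesssim\delta$, and by \eqref{rho} the set $\p(X_0)$ lies in a box $S(\zeta',C\delta)$. On $X_0$ the map $\p$ is injective, and its real Jacobian $|J|^2$ exceeds $2^{-n-2}$ by \eqref{good}. Changing variables,
$$
\nu(X_0)\lesssim\nu_f(\p(X_0))\le\nu_f(S(\zeta',C\delta))\lesssim\delta^n.
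$$

\smallskip
\emph{Step 5: summation.} Fix $T=T(\zeta,\delta)$. With the nets of $\bs_n$ put
$$
U_\alpha=\{r\xi:\ \xi\in Q_\alpha,\ \delta_\alpha<1-r\le2\delta_\alpha\},
$$
so that $\nu(U_\alpha)\lesssim\delta_\alpha^n$ by \eqref{nu}. Let $\mathcal A$ be the set of $\alpha$ for which $U_\alpha\cap T$ contains a bad point, and choose one such point $x_\alpha$. Note that $\delta_\alpha<\delta$ for $\alpha\in\mathcal A$.

Suppose that $z=r\xi\in T\cap Y$ is not in $X(\zeta,\delta)$. Take the largest $s\in[1-\delta,r]$ for which $s\xi$ is bad. Then $s\xi\in U_\alpha$ for some $\alpha\in\mathcal A$. If $1-r>\delta_\alpha$, then $z\in U_\alpha$. Otherwise $s<1-\delta_\alpha\le r$, and so $z\in X(\zeta_\alpha,\delta_\alpha)$. From \eqref{offY} and \eqref{piece} we conclude that
$$
\nu(T)\lesssim\delta^n+\sum_{\alpha\in\mathcal A}\delta_\alpha^n.
$$
On $D(x_\alpha,R')$ we have $1-|z|\approx\delta_\alpha$ and $\rho(z,\zeta_\alpha)\lesssim\delta_\alpha$. So these sets have bounded overlap and lie in $S(\zeta,C\delta)$. Since each $x_\alpha$ is bad, Lemma \ref{llip} (ii) gives
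$$
\eta\sum_{\alpha\in\mathcal A}\delta_\alpha^n\lesssim\sum_{\alpha\in\mathcal A}\int_{D(x_\alpha,R')}(1-|z|^2)^n\Theta\rd\tau\lesssim\int_{S(\zeta,C\delta)\cap\bb_n}\frac{\Theta\rd V}{1-|z|^2}\lesssim\delta^n.
$$
Thus $\nu(T)\lesssim\delta^n$.
\end{proof}

\subsection{Optimality of the hypotheses}\label{s42}
Remark \ref{rsing} (ii) shows that $m\le n$ cannot be dropped from Theorem \ref{tlip}. The following construction completes the proof of Theorem \ref{main} (iv).

\begin{thm}\label{tsharp}
Let $m\ge2$, $n\ge1$, and let $\Xi:[0,1)\to[1,\infty)$ tend to $\infty$ at $1$. There is a holomorphic $\phi:\bb_n\to\bd$ with $|\nabla\phi(z)|\le\Xi(|z|)$ such that $\cp$ is unbounded for $\p=(\phi,0,\dots,0):\bb_n\to\bb_m$.
\end{thm}

\begin{proof}
Take an inner function $I$ on $\bb_n$ with $I(0)=0$; for $n\ge2$ see \cite{Al}. Put $p=(1+I)/(1-I)$, $r_j=j/(j+1)$ and
$$
p_j(z)=\Big(\frac1{p(r_jz)}+\frac1{j(1+z_1)}\Big)^{-1}=\frac{j(1+z_1)p(r_jz)}{j(1+z_1)+p(r_jz)}.
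$$
Then $\Re p_j>0$ in $\bb_n$, and $p_j\to p$ locally uniformly. The last denominator has positive real part on $\overline{\bb}_n$, so there are constants $C_j>0$ with $|p_j(z)|\le C_j|1+z_1|$ and $|\nabla p_j|\le C_j$.

For $\lambda_j>0$ and $0<\delta_j<1$ let
$$
a_j=(1-\delta_j,0,\dots,0),\qquad H_j=\lambda_j\delta_j\,p_j\circ\sigma_{a_j}.
$$
The explicit formula for $\sigma_{a_j}$ gives $\|\sigma_{a_j}'(z)\|\le2/\rho(z,a_j)$ and
$$
|1+(\sigma_{a_j}(z))_1|\le\frac{2|1-z_1|}{\delta_j},\qquad|1-(\sigma_{a_j}(z))_1|\le\frac{2\delta_j}{1-|z|}.
$$
Consequently
$$
|H_j(z)|\le2C_j\lambda_j\min\{\delta_j,|1-z_1|\},\qquad
|\nabla H_j(z)|\le2C_j\lambda_j\min\Big\{1,\frac{\delta_j}{1-|z|}\Big\}.
$$
Set $\lambda_1=1$ and $\lambda_j=j\sum_{i<j}C_i\lambda_i$ for $j\ge2$. Then choose the $\delta_j$ successively so small that
$$
|\nabla H_j(z)|\le2^{-j-1}\Xi(|z|),\qquad\sup|H_j|\le2^{-j}\min\{1,\lambda_1\delta_1,\dots,\lambda_{j-1}\delta_{j-1}\}.
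$$
The first requirement can be met because $\Xi\ge1$ and $\Xi\to\infty$. The sum $H=\sum H_j$ has positive real part, and $\phi=(H-1)/(H+1)$ satisfies $|\nabla\phi(z)|\le2|\nabla H(z)|\le\Xi(|z|)$. Estimating the terms with $i<j$ and $i>j$ separately, we find
$$
\Big|\frac{H(\sigma_{a_j}(z))}{\lambda_j\delta_j}-p_j(z)\Big|\le\frac4{j(1-|z|)}+2^{-j}.
$$

Division by $\lambda_j\delta_j$ is an automorphism of the right half-plane. It corresponds to an automorphism of $\bd$, which extends to an automorphism $\vartheta_j$ of $\bb_m$. Hence $\vartheta_j\circ\p\circ\sigma_{a_j}\to\psi=(I,0,\dots,0)$ locally uniformly. The seminorm $\|\cdot\|_*$ is M\"obius invariant and lower semicontinuous under locally uniform convergence, so $[C_\psi]\le[\cp]$. But $[C_\psi]=\infty$ by Remark \ref{rsing} (ii).
\end{proof}

\begin{rem}
Take $\Xi(r)=\log(e/(1-r))$. Then $\phi$ is H\"older continuous of every order less than $1$. By the closed graph theorem, $f\circ\p\notin BMOA(\bb_n)$ for some $f\in BMOA(\bb_m)$, and $f(\cdot,0,\dots,0)$ is a Bloch function on $\bd$. So no H\"older condition of order less than $1$ implies the pull-back property, in any dimension. Compare \cite[Problem 1]{RU}, restated in \cite[Problem 1.5]{CPR}.
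\end{rem}

\end{document}
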